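\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{claim}[lem]{Claim}
\newtheorem{defi}[lem]{Definition}

\newcommand{\PV}{\mathsf{PV}}
\newcommand{\KGra}{\mathsf{KGra}}
\newcommand{\dGra}{\mathsf{dGra}}
\newcommand{\LGra}{\mathsf{LGra}}
\newcommand{\dfGC}{\mathsf{dfGC}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\mc}{\mathfrak{c}}
\newcommand{\mo}{\mathfrak{o}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\md}{\mathfrak{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\G}{\Gamma}
\newcommand{\ww}{{\circ\,\circ}}
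\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}

\title{A Short Proof That Rational Formality Quasi-isomorphisms for Hochschild Cochains Can Be Built Recursively}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
V. Dolgushev proved that every $m$-th approximation to a stable formality quasi-isomorphism extends to an $(m+1)$-th one, and that the extension is found from a finite linear system over $\bbQ$. We give a short proof of this theorem. We regard an approximation as a Maurer--Cartan element modulo graphs with at least $2m$ edges, and we lift it by a single induction on the number of black vertices. As in the original proof, we start from Kontsevich's formality theorem over $\bbR$. The directed graph complex is not used, and all the auxiliary statements about graphs are proved here.
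\end{abstract}

\tableofcontents

\section{Introduction}

The coefficients of Kontsevich's formality quasi-isomorphism \cite{K} are integrals over configuration spaces, and they are difficult to evaluate. V. Dolgushev showed in \cite{rational} that one can do without their values: a formality quasi-isomorphism with rational coefficients is produced by a recursion in which every step is a problem of linear algebra. The hard part is to show that the recursion never gets stuck, whatever choices were made at the earlier steps. Our purpose is to give a simpler proof of this fact.

The model for results of this kind is V. Drinfeld's construction of rational associators \cite[Proposition 5.8]{Drinfeld}; an analog for formality of operads is in \cite{DS}. The proof in \cite{rational} uses the action of the directed graph complex $\dfGC$, which also underlies the classification of stable formality quasi-isomorphisms in \cite{stable}. T. Willwacher \cite{W} related that classification to the Chevalley--Eilenberg complex of polyvector fields, and A. Andersson and S. Merkulov \cite{AnM} gave a short approach to it through wheeled props. These classification results concern exact solutions rather than approximations, but we borrow from \cite{AnM} and \cite{W} the idea of acting by graphs with legs. Such graphs were studied earlier in \cite{AGM}.

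\subsection{The main result in informal terms}

A stable formality quasi-isomorphism (SFQ) is a series $\al$ of graphs with black and white vertices which has prescribed leading terms and satisfies $[\al,\al]=0$. An $m$-th approximation is a rational solution of this equation modulo graphs with at least $2m$ edges, subject to a normalization of the terms with two black vertices. Theorem \ref{thm:main}, which is \cite[Theorem 4.5]{rational}, says the following.

\medskip
\noindent{\it There is exactly one second approximation. Any $m$-th approximation becomes an $(m+1)$-th one after adding suitable graphs with $2m$ and $2m+1$ edges, whose coefficients are found from a finite linear system.}

\subsection{Outline of the proof}

As in \cite{rational}, it is enough to lift an approximation $\al$ to an SFQ over $\bbR$, because a rational linear system with a real solution has a rational one. Suppose that an SFQ $\beta$ agrees with $\al$, modulo graphs with at least $2m$ edges, in the terms with fewer than $n$ black vertices. In the same approximate sense, the discrepancy with $n$ black vertices is a Hochschild coboundary plus an operation $\phi$ on polyvector fields, and $\phi$ is a Chevalley--Eilenberg cocycle. The key point, Lemma \ref{lem:complete}, is that adding graphs with at least $2m$ edges makes $\phi$ a true cocycle. One exponential then removes the whole discrepancy.

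For comparison, the proof in \cite{rational} is a double induction with four gauge transformations in each inner step. Each outer step ends with a separate argument which brings the remaining discrepancy into $\dfGC$, and two preparatory propositions keep track of the components affected along the way. Here the bookkeeping is done by one Lie ideal, and nothing has to be brought into $\dfGC$.

Three small ingredients are known, and we reprove them: the Hochschild cohomology of graphs (\cite{AM}, \cite[Appendix A]{stable}), the homotopy which turns pikes into legs (\cite[Appendix B]{stable}, \cite{W}), and the reflection symmetry of Kontsevich's weights (\cite[Appendix A]{rational}).

\subsection{How the paper is organized}

Section \ref{sec:reminder} contains the definitions and Section \ref{sec:prep} contains three lemmas. In Section \ref{sec:main}, we state the theorem and derive it from the lifting statement, Proposition \ref{prop:lift}, whose proof is in Section \ref{sec:proof}. Appendix \ref{app} treats the reflection symmetry.

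\subsection{Notation and conventions}

The ground field $\bbK$ is $\bbQ$ or $\bbR$, and rational elements are also viewed as real ones. The symbol $\bs$ raises degrees by $1$, and products of graded spaces are taken degree by degree. The two colors of our operads are $\mc$ (black) and $\mo$ (white). We put
$$
A=\bbK[x^1,x^2,\dots],\qquad \PV=A[\theta_1,\theta_2,\dots],\qquad |x^j|=0,\quad |\theta_j|=1,
$$
so that $\PV^k$ is the space of $k$-vector fields.

\section{Reminder of $\KGra$ and stable formality quasi-isomorphisms}
\label{sec:reminder}

The definitions in this section are those of \cite[Sections 2--5]{stable} and \cite[Section 2]{rational}.

\subsection{The operad $\KGra$}

The space $\KGra(n,k)^{\mo}$ is spanned by directed graphs with $n$ labeled black vertices and $k$ labeled white vertices. No edge starts at a white vertex or joins a vertex to itself. Each edge has degree $-1$. The edges are ordered, and reordering them multiplies the graph by the sign of the permutation. Thus a graph with a repeated directed edge is zero. The only operations with output color $\mc$ are those of $\KGra(n,0)^{\mc}=\dGra(n)$, the span of such graphs with black vertices alone. To insert one graph into a vertex of another, we substitute it for that vertex and sum over all ways of reattaching the loose edges.

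This operad acts on the pair $(\PV,A)$. We place polyvector fields at the black vertices and polynomials at the white ones. To their tensor product we apply the product, over the edges $u\to v$, of the operators
$$
\sum_j \pa_{\theta_j}^{(u)}\,\pa_{x^j}^{(v)},
$$
where a superscript indicates a tensor factor. Then we multiply the factors and, if the output color is $\mo$, set $\theta=0$.

The action is faithful. Indeed, let $\G\ne0$ have edges $1,\dots,e$. Place at each vertex the product of the $\theta_j$ over its outgoing edges $j$ and the $x^j$ over its incoming edges $j$. On these arguments $\G$ gives $\pm1$, and any other labeled graph with $e$ edges gives $0$. We therefore identify graphs with the operators they define.

The projection $\Pi$ of $\KGra(n,k)^{\mo}$ discards all graphs in which some white vertex is not univalent, and then applies $\frac1{k!}\sum_{\sigma\in S_k}\sgn(\sigma)\,\sigma$ to the white labels.

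\subsection{Stable formality quasi-isomorphisms}

For a $2$-colored operad $\cO$, we write $\Conv(\cO)$ for the convolution Lie algebra denoted by $\Conv(\bs^{-1}\mo\mc,\cO)$ in \cite{rational}. Its Maurer--Cartan elements are the morphisms to $\cO$ from the operad of open-closed homotopy algebras \cite{KS}. It is functorial in $\cO$, and as a graded space
$$
\Conv(\cO)=\prod_{n\ge2}\bs^{2n-2}\big(\cO(n,0)^{\mc}\big)^{S_n}\ \oplus\prod_{2n+k\ge2}\bs^{2n+k-1}\big(\cO(n,k)^{\mo}\big)^{S_n}.
$$
The bracket $[f,g]$ is a signed sum of the insertions of $g$ into $f$ and of $f$ into $g$, each symmetrized over the shuffles of the black labels. The only signs we need explicitly are those in \eqref{Hoch} below.

For $\cO=\KGra$, we denote the second summand by $\mg=\prod\mg_{n,k}$ and put
$$
\mg_n=\prod_k\mg_{n,k},\qquad \mg_{\ge n}=\prod_{j\ge n}\mg_j.
$$
The components of an element $f$ in $\mg_n$ and $\mg_{n,k}$ are written $f_n$ and $f_{n,k}$. By definition,
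\begin{equation}
\label{edges}
\text{graphs in a degree $d$ element of $\mg_{n,k}$ have $2n+k-1-d$ edges.}
\end{equation}

There are three distinguished elements of degree $1$:
\begin{itemize}
\item the Schouten bracket $Q=(1\to2)+(2\to1)\in\dGra(2)$;
\item the multiplication $\mu\in\mg_{0,2}$, given by the graph $\G_{\ww}$ with two white vertices and no edges;
\item the Hochschild--Kostant--Rosenberg map $\iota=\sum_{k\ge0}\frac1{k!}\G^{\br}_k\in\mg_1$, where the broom $\G^{\br}_k$ has $k$ edges, the $j$-th of which goes from the black vertex to the $j$-th white vertex.
\end{itemize}

\begin{defi}
A degree $1$ element $\al\in\Conv(\KGra)$ is \emph{admissible} if it lies in $Q+\mu+\iota+\mg_{\ge2}$. An \emph{SFQ} is an admissible element with $[\al,\al]=0$.
\end{defi}

Admissibility is the set of boundary conditions imposed in \cite{rational}. The operator $\pa=[\mu,\ ]:\mg_{n,k}\to\mg_{n,k+1}$ is the Hochschild differential:
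\begin{equation}
\label{Hoch}
\pm\pa c=\G_{\ww}\circ_{2,\mo}c+\sum_{i=1}^k(-1)^i\,c\circ_{i,\mo}\G_{\ww}+(-1)^{k+1}\G_{\ww}\circ_{1,\mo}c.
\end{equation}
Both $\pa$ and $\Pi$ preserve the number of edges, and $\pa$ vanishes on $\mg_{n,0}$.

\subsection{Kontsevich's SFQ}

Let $C^+_{n,k}$ be the space of tuples $(z_1,\dots,z_n;q_1,\dots,q_k)$, where the $z_i$ are distinct points of the upper half plane, $z_1=\sqrt{-1}$, and $q_1<\dots<q_k$ are real. Given a graph $\G\in\KGra(n,k)^{\mo}$ with $2n+k-2$ edges, place its black vertices at the $z_i$ and its white vertices at the $q_j$, and put
$$
\omega_\G=\bigwedge_{\text{edges }z\to w}\frac1{2\pi}\,d\,\mathrm{Arg}\,\frac{w-z}{w-\bar z},\qquad W_\G=\int_{C^+_{n,k}}\omega_\G .
$$

\begin{thm}[{Kontsevich \cite[Section 6]{K}; see \cite[Example 5.6]{stable}}]
These integrals converge absolutely. For suitable orientations of the spaces $C^+_{n,k}$, there is an SFQ $\beta^K$ over $\bbR$ with $\beta^K_{n,k}=\sum_\G W_\G\,\G$ for $n\ge1$. The sum runs over labeled graphs with $2n+k-2$ edges, each taken with one ordering of its edges.
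\end{thm}

All we use about the weights is Claim \ref{cl:reflect}, which says that
\begin{equation}
\label{K-2}
\beta^K_{2,0}=\beta^K_{2,1}=0,\qquad \Pi\beta^K_2=0.
\end{equation}

\section{Preparation}
\label{sec:prep}

\subsection{Hochschild cocycles}

\begin{lem}
\label{lem:HKR}
Let $n\ge1$. On $\mg_n$ we have $\pa\Pi=\Pi\pa=0$. If $c\in\mg_n$ and $\pa c=0$, then $c-\Pi c\in\pa\mg_n$.
\end{lem}

\begin{proof}
If all white vertices of $c$ are univalent, the sum \eqref{Hoch} telescopes to zero, so $\pa\Pi=0$. For any $c$, each term of \eqref{Hoch} either has an isolated white vertex or is symmetric in two white vertices, so $\Pi\pa=0$. Since $c-\Pi c$ is killed by $\Pi$, it remains to show that $\Pi$ is injective on cohomology.

By averaging, we may drop the condition of $S_n$-invariance. We may also ignore the edges between black vertices, since $\pa$ and $\Pi$ do not affect them. Let $S$ be the exterior coalgebra on odd primitive generators $t_1,\dots,t_n$, where $t_i$ stands for an edge from the $i$-th black vertex. Recording the incoming edges of each white vertex identifies our complex with the cobar complex of $S$, that is, the complex of the cosimplicial space $k\mapsto S^{\otimes k}$.

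For $n=1$, the normalized complex has basis $t_1^{\otimes k}$, $k\ge0$, and zero differential. For general $n$, the cosimplicial space is the tensor product of $n$ such spaces. By the Eilenberg--Zilber theorem, the Alexander--Whitney map identifies its cohomology with the tensor product of their cohomologies. So the cocycles
$$
t_1^{\otimes k_1}\otimes\dots\otimes t_n^{\otimes k_n}
$$
represent a basis of the cohomology. They are disjoint unions of brooms. Their images under $\Pi$ are nonzero, and are linearly independent because the valencies $(k_1,\dots,k_n)$ of the black vertices differ.
\end{proof}

\subsection{Graphs with legs}

Let $\LGra(n)$ be the graded space of operators $\phi:\PV^{\otimes n}\to\PV$ such that
$$
c_k:=\G^{\br}_k\circ_{1,\mc}\phi\ \in\ \Pi\KGra(n,k)^{\mo}\qquad\text{for all }k\ge0.
$$
We call the edges of $c_k$ which end at white vertices its \emph{legs}. If $\phi\neq0$ has degree $-e$, then $c_k$ has $k$ legs and $e$ other edges. In particular, $e\ge0$.

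Every sequence of elements $c_k\in\Pi\KGra(n,k)^{\mo}$ with $e+k$ edges comes from a unique $\phi$ of degree $-e$. Indeed, $c_k(v_1,\dots,v_n;\,\cdot\,)$ is a skew-symmetric multiderivation of $A$ which involves finitely many $\pa_{x^j}$. So it equals $\G^{\br}_k(w;\,\cdot\,)$ for a unique $w\in\PV^k$, and this $w$ is the component of $\phi(v_1,\dots,v_n)$ in $\PV^k$.

\begin{lem}
\label{lem:insert}
Let $\G\in\KGra(n',k')^{\mo}$ be a graph and let $\phi\in\LGra(n)$ have degree $-e$. Then $\G\circ_{i,\mc}\phi$ is a linear combination of graphs with $e$ more edges than $\G$.
\end{lem}

\begin{proof}
Let $k$ edges leave the $i$-th black vertex of $\G$. Since $\theta$ is set to zero, $\G$ depends on its $i$-th argument $v$ only through the $x$-derivatives of
$$
\pa_{\theta_{j_1}}\cdots\pa_{\theta_{j_k}}v\,\big|_{\theta=0}=\G^{\br}_k(v;x^{j_1},\dots,x^{j_k}).
$$
For $v=\phi(v_1,\dots,v_n)$, this is $c_k(v_1,\dots,v_n;x^{j_1},\dots,x^{j_k})$. By the Leibniz rule, $\G\circ_{i,\mc}\phi$ is therefore obtained as follows. Replace the vertex $i$ by $c_k$ with its white vertices erased, use the $k$ legs in place of the $k$ outgoing edges, and reattach the incoming edges to the black vertices of $c_k$ in all ways. No edge of the resulting graphs joins a vertex to itself.
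\end{proof}

Insertion into a black vertex preserves skew-symmetry and univalence of the white vertices. Hence, applying the lemma to $\G^{\br}_k\circ_{1,\mc}\phi$, we see that $\LGra$ is closed under insertions. It contains $\dGra$. So the spaces $\LGra(n)$ and $\KGra(n,k)^{\mo}$ form a suboperad of the endomorphism operad of $(\PV,A)$ which contains $\KGra$. Its convolution Lie algebra
$$
\cL=\mh\oplus\mg,\qquad \mh=\prod_{n\ge2}\mh_n,\qquad \mh_n=\bs^{2n-2}\LGra(n)^{S_n},
$$
contains $\Conv(\KGra)$ and has the same summand $\mg$. Counting inputs gives
\begin{equation}
\label{arity}
[\mg_i,\mg_j]\subset\mg_{i+j},\qquad [\mg_i,\mh_j]\subset\mg_{i+j-1},\qquad [\mh_i,\mh_j]\subset\mh_{i+j-1},\qquad [\mu,\mh]=0.
\end{equation}
We have $\mh_n=\prod_k\mh_{n,k}$, where $\mh_{n,k}$ consists of the operators with values in $\PV^k$. For $\phi\in\mh_{n,k}$ we have $[\iota,\phi]=\pm c_k/k!$, so that
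\begin{equation}
\label{iso}
[\iota,\ ]:\ \mh_{n,k}\longrightarrow\Pi\mg_{n,k}\quad\text{is a bijection.}
\end{equation}

Finally, let
$$
I_m\subset\mg
$$
be the space of series of graphs with at least $2m$ edges. Insertions of graphs add the numbers of edges, and insertions from $\LGra$ do not decrease them, by Lemma \ref{lem:insert}. Thus \emph{$I_m$ is a Lie ideal of $\cL$}.

\subsection{Completing an approximate cocycle}

\begin{lem}
\label{lem:complete}
Let $2\le n\le m$, and let $\phi\in\mh_n$ be a degree $0$ element with $[\iota,[Q,\phi]]\in I_m$. Then there is a degree $0$ element $\phi'\in\mh_n$ with
$$
[Q,\phi']=0,\qquad [\iota,\phi'-\phi]\in I_m.
$$
\end{lem}

\begin{proof}
Let $r\ge2$ and $\chi\in\mh_{r,k}$. A value of $[Q,\chi]$ is a signed sum of terms
$$
\chi(Q(v_i,v_j),\dots)\in\PV^k\qquad\text{and}\qquad Q(\chi(\dots),v_i)\in\PV^{k+|v_i|-1}.
$$
Therefore
$$
[Q,\chi]\in\md\chi+\prod_{j\ge k}\mh_{r+1,j},
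$$
where $\md\chi\in\mh_{r+1,k-1}$ collects the terms of the second kind in which $v_i$ is a function. We claim that $\md$ is exact at $\mh_{r+1,k}$ for $k\ge1$.

For $w\in\PV^k$ and $f\in A$ we have, with a sign depending only on $k$,
$$
\G^{\br}_{k-1}\big(Q(w,f);a_2,\dots,a_k\big)=\pm\,\G^{\br}_k(w;f,a_2,\dots,a_k).
$$
So under \eqref{iso}, and up to a nonzero factor, $\md$ paints the first white vertex black and symmetrizes the black labels. Now pass from invariants to coinvariants: black vertices become unlabeled, and white vertices become ordered up to sign. In each degree, $\md$ is then a nonzero multiple of the operator
$$
D\G=\sum_{j=1}^k(-1)^{j-1}\,(\G\text{ with the $j$-th white vertex painted black}).
$$
A \emph{pike} is a univalent black vertex whose edge is incoming. Let $h\G$ be the sum, over the pikes of $\G$, of the graphs obtained by painting that pike white and putting it first among the white vertices. In $(Dh+hD)\G$, the terms which repaint two different vertices cancel in pairs, and each term which repaints one vertex twice equals $\G$. So
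$$
(Dh+hD)\,\G=(k+p)\,\G,
$$
where $p$ is the number of pikes. The number $k+p$ is preserved by $D$ and $h$, and it is positive if $k\ge1$. This proves the claim.

By \eqref{edges}, the component of $[\iota,[Q,\phi]]$ in $\mg_{n+1,k}$ has $2n+k-1$ edges. In view of \eqref{iso}, the hypothesis thus says that
\begin{equation}
\label{tail}
[Q,\phi]\in\prod_{j\ge k}\mh_{n+1,j}
\end{equation}
for $k=k_0:=2(m-n)+1$. Note that $k_0\ge1$.

Suppose that \eqref{tail} holds for some $k\ge k_0$, and let $\rho$ be the component of $[Q,\phi]$ in $\mh_{n+1,k}$. The component of the identity $[Q,[Q,\phi]]=0$ in $\mh_{n+2,k-1}$ is $\md\rho=0$. Hence $\rho=\md\chi$ for some $\chi\in\mh_{n,k+1}$ of degree $0$. Then $\phi-\chi$ satisfies \eqref{tail} with $k+1$ in place of $k$, and $[\iota,\chi]$ has $2n+k-1\ge2m$ edges. We make this correction for $k=k_0,k_0+1,\dots$ in turn. The corrections lie in different factors of $\mh_n=\prod_k\mh_{n,k}$, so the process converges to the required $\phi'$.
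\end{proof}

\section{The main theorem}
\label{sec:main}

\subsection{Approximations to an SFQ}

For $m\ge2$, put
\begin{align*}
\A_m&=\{(n,k)\in\bbZ_{\ge1}\times\bbZ_{\ge0}\mid n=1\text{ or }2n+k\le2m+1\},\\
\B_m&=\{(n,k)\in\bbZ_{\ge2}\times\bbZ_{\ge0}\mid 2n+k=2m+2\}.
\end{align*}

\begin{defi}[{\cite[Definition 4.1]{rational}}]
An \emph{$m$-th approximation} to an SFQ is an admissible element $\al$ over $\bbQ$ such that
\begin{itemize}
\item[(a)] $\al_{n,k}=0$ if $n\ge1$ and $(n,k)\notin\A_m$;
\item[(b)] $[\al,\al]_{n,k}=0$ for all $(n,k)\in\A_m\cup\B_m$;
\item[(c)] $\Pi\al_{2,k}=0$ for all $k\ge1$.
\end{itemize}
\end{defi}

Let us restate these conditions. By \eqref{edges}, condition (a) says that all graphs in $\al-(Q+\mu+\iota)$ have fewer than $2m$ edges. The components of $[\al,\al]$ outside $\mg_{\ge2}$ are $[Q,Q]$, $[\mu,\mu]$ and $2\pa\iota$, and they vanish. So, again by \eqref{edges}, condition (b) says that $[\al,\al]\in I_m$. Finally, $\al_{2,0}=0$ for every admissible $\al$, because the only available graph is the $2$-cycle, which changes sign when its vertices are exchanged. Thus (b) and (c) are equivalent to
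\begin{equation}
\label{approx}
[\al,\al]\in I_m,\qquad \Pi\al_2=0.
\end{equation}

\begin{prop}
\label{prop:second}
The element $\al^{(2)}=Q+\mu+\iota$ is the only second approximation to an SFQ.
\end{prop}

\begin{proof}
By \eqref{edges} and \eqref{K-2}, we have $\beta^K-\al^{(2)}\in I_2$. Hence $\al^{(2)}$ satisfies \eqref{approx} for $m=2$, and so it is a second approximation.

Any second approximation has the form $\al=\al^{(2)}+u$ with $u\in\mg_{2,1}$ and $\Pi u=0$. The component of $[\al,\al]-[\al^{(2)},\al^{(2)}]$ in $\mg_2$ is $2\pa u$. It has three edges and lies in $I_2$, so it vanishes. Lemma \ref{lem:HKR} now gives $u\in\pa\mg_{2,0}=0$.
\end{proof}

\subsection{The recursive construction}

\begin{thm}[Dolgushev]
\label{thm:main}
For every $m\ge2$ and every $m$-th approximation $\al$ to an SFQ, there is an $(m+1)$-th approximation $\tilde\al$ with
$$
\tilde\al_{n,k}=\al_{n,k}\qquad\text{for all }(n,k)\in\A_m.
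$$
It is obtained by solving a finite dimensional linear system over $\bbQ$. There is exactly one second approximation.
\end{thm}

We derive the theorem from the following statement, which is proved in Section \ref{sec:proof}.

\begin{prop}
\label{prop:lift}
For every $m$-th approximation $\al$, there is an SFQ $\beta$ over $\bbR$ with $\al-\beta\in I_m$ and $\Pi\beta_2=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The last assertion is Proposition \ref{prop:second}. For the rest, we look for $\tilde\al=\al+u$, where $u\in\mg_{\ge2}$ has degree $1$ and consists of graphs with $2m$ or $2m+1$ edges. Such $u$ are exactly the degree $1$ elements supported on $\A_{m+1}\setminus\A_m$. Graphs in $[u,u]$ have at least $4m\ge2m+2$ edges. So $\tilde\al$ is an $(m+1)$-th approximation if and only if $u$ is rational and
\begin{equation}
\label{system}
[\al,\al]+2[\al,u]\in I_{m+1},\qquad \Pi u_2=0.
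\end{equation}
By \eqref{edges}, there are finitely many graphs of a given degree in $\mg$ with at most $2m+1$ edges. Thus \eqref{system} is a finite linear system with rational coefficients.

Take $\beta$ from Proposition \ref{prop:lift}, and let $u$ be the part of $\beta-\al$ with $2m$ or $2m+1$ edges. Then $\al+u-\beta\in I_{m+1}$ and $\Pi u_2=0$, so $u$ is a real solution of \eqref{system}. Hence there is also a rational solution.
\end{proof}

Every pair $(n,k)$ with $n\ge1$ lies in $\A_m$ for large $m$, so iterating the theorem gives the following.

\begin{cor}
Starting from any $m$-th approximation and choosing an arbitrary rational solution of \eqref{system} at each step, one obtains an SFQ over $\bbQ$ which extends it. \qed
\end{cor}

\section{The proof of Proposition \ref{prop:lift}}
\label{sec:proof}

We work in $\cL$ over $\bbR$. By induction on $n=2,\dots,m+1$, we construct an SFQ $\beta$ such that
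\begin{equation}
\label{induction}
\delta:=\al-\beta\ \in\ \mg_{\ge n}+I_m,\qquad \Pi\beta_2=0.
\end{equation}
For $n=2$ we take $\beta^K$, using \eqref{K-2}. The case $n=m+1$ is the proposition, because degree $1$ elements of $\mg_{\ge m+1}$ lie in $I_m$ by \eqref{edges}. So assume that \eqref{induction} holds for some $n$ with $2\le n\le m$.

\medskip
\noindent\emph{Step 1: splitting the discrepancy.}
We have $2[\beta,\delta]+[\delta,\delta]=[\al,\al]\in I_m$. Since $2n\ge n+2$, it follows that
\begin{equation}
\label{linear}
[\beta,\delta]\in\mg_{\ge n+2}+I_m.
\end{equation}
Taking the component in $\mg_n$, we get $\pa\delta_n\in I_m$. So the part $c$ of $\delta_n$ with fewer than $2m$ edges satisfies $\pa c=0$. By Lemma \ref{lem:HKR} and \eqref{iso}, there are degree $0$ elements $\psi\in\mg_n$ and $\phi\in\mh_n$ with
$$
c=\pa\psi+[\iota,\phi],\qquad [\iota,\phi]=\Pi c.
$$
If $n=2$, then $\phi=0$, because $\Pi\al_2=\Pi\beta_2=0$.

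\medskip
\noindent\emph{Step 2: $\phi$ is an approximate cocycle.}
By \eqref{arity}, any $\psi\in\mg_n$ and $\phi\in\mh_n$ satisfy
\begin{equation}
\label{variation}
[\beta,\psi+\phi]\ \in\ [Q,\phi]+\pa\psi+[\iota,\phi]+\mg_{\ge n+1}.
\end{equation}
For the elements chosen in Step 1, this gives
$$
[\beta,\psi+\phi]=[Q,\phi]+\delta+\eta,\qquad \eta\in\mg_{\ge n+1}+I_m.
$$
Apply $[\beta,\ ]$, whose square is zero, and take the component in $\mg_{n+1}$. By \eqref{arity} and \eqref{linear}, the result is
$$
[\iota,[Q,\phi]]+\pa\eta_{n+1}\in I_m.
$$
The projection $\Pi$ preserves $I_m$, fixes the first term by \eqref{iso}, and kills the second by Lemma \ref{lem:HKR}. Therefore $[\iota,[Q,\phi]]\in I_m$.

\medskip
\noindent\emph{Step 3: correcting $\beta$.}
Lemma \ref{lem:complete} gives $\phi'\in\mh_n$ of degree $0$ with $[Q,\phi']=0$ and $[\iota,\phi'-\phi]\in I_m$. For $n=2$ we take $\phi'=0$. Put $\xi=\psi+\phi'$. The derivation $\ad_\xi$ raises the number of black inputs by at least $n-1\ge1$, so $\exp(-\ad_\xi)$ is a well defined automorphism of $\cL$. Hence
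$$
\beta':=\exp(-\ad_\xi)\,\beta=\beta+[\beta,\xi]-\tfrac12[\xi,[\beta,\xi]]+\cdots
$$
satisfies $[\beta',\beta']=0$. Since $[Q,\phi']=0$, formula \eqref{variation} shows that $[\beta,\xi]\in\mg_{\ge n}$. So all the later terms of the series lie in $\mg_{\ge n+1}$, and
$$
\beta'\ \in\ \beta+\pa\psi+[\iota,\phi']+\mg_{\ge n+1}.
$$
In particular, $\beta'$ is an admissible element of $\Conv(\KGra)$, and thus an SFQ. Since $\pa\psi+[\iota,\phi']$ equals $\delta_n$ modulo $I_m$, we have $\al-\beta'\in\mg_{\ge n+1}+I_m$. Finally, $\beta'_2=\beta_2$ if $n>2$ and $\beta'_2=\beta_2+\pa\psi$ if $n=2$, so $\Pi\beta'_2=0$. Thus $\beta'$ satisfies \eqref{induction} with $n+1$ in place of $n$. \qed

\appendix

\section{A symmetry of Kontsevich's SFQ}
\label{app}

\begin{claim}
\label{cl:reflect}
The SFQ $\beta^K$ satisfies \eqref{K-2}.
\end{claim}

\begin{proof}
Let $\sigma\in S_k$ reverse the order of the white labels. The reflection $z\mapsto-\bar z$ fixes $z_1=\sqrt{-1}$ and gives a diffeomorphism
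$$
R(z_2;q_1,\dots,q_k)=(-\bar z_2;-q_k,\dots,-q_1)
$$
of $C^+_{2,k}$ with Jacobian $(-1)^{k+1}\sgn(\sigma)$. The reflection replaces $(w-z)/(w-\bar z)$ by its complex conjugate, so it changes the sign of each of the $k+2$ factors of $\omega_\G$. Thus $R^*\omega_\G=(-1)^k\omega_{\sigma\G}$, and integration gives $W_{\sigma\G}=-\sgn(\sigma)\,W_\G$. Consequently,
$$
\sigma\,\beta^K_{2,k}=-\sgn(\sigma)\,\beta^K_{2,k}.
$$
For $k\le1$, $\sigma$ is the identity, so $\beta^K_{2,k}=0$. For every $k$, we have $\Pi\sigma=\sgn(\sigma)\,\Pi$, so $\Pi\beta^K_{2,k}=0$.
\end{proof}

\end{document}
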